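# Generalized complex structures on $n\mathbb{CP}^2\,\#\,m\overline{\mathbb{CP}}{}^2$ from a monomial atlas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalcanti and Gualtieri proved that $n\mathbb{CP}^2\# m\overline{\mathbb{CP}}{}^2$ is generalized complex exactly when $n$ is odd. We give an elementary proof. For odd $n$, the manifold is covered by copies of $\mathbb C^2$ with transition maps $(z,w)\mapsto(z^a\bar z^bw,\,1/z)$. These maps preserve the structure defined by $zw+i\,dz\wedge dw$ up to an exact $B$-field, which a partition of unity removes.

## 1. Introduction

Let $X_{n,m}=n\mathbb{CP}^2\# m\overline{\mathbb{CP}}{}^2$, where $n,m\ge0$, with its standard smooth structure and orientation. All structures on $X_{n,m}$ are required to induce this orientation.

**Theorem** (Cavalcanti–Gualtieri [3]). *The following are equivalent:*

1. *$n$ is odd;*
2. *$X_{n,m}$ has a generalized complex structure, twisted by some closed 3-form $H$;*
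3. *$X_{n,m}$ has an almost complex structure.*

*For odd $n$, one can take $H=0$ and arrange that the structure is of symplectic type outside a single embedded torus of nondegenerate complex points.*

**Previous proofs.** The substance of the theorem is (1)⇒(2). The original proof [3] applies the logarithmic transform of [2] to elliptic surfaces, finds spherical branes by the method of vanishing cycles, and blows them down. It needs a normal form at complex points, a neighbourhood theorem for branes, and Kirby calculus to identify the resulting manifold. The surgery and fibration methods were developed further in [1, 4, 9, 13].

The simplest previous proof that I know is due to Cavalcanti, Klaasse and Witte [5, Theorem 7.5]; see [6] for a version using fibrations. It also covers other connected sums. They allow the complex locus to cross itself, and identify the resulting structures with symplectic forms on a Lie algebroid, the elliptic tangent bundle, subject to residue conditions. They then prove a normal form at crossings and a connected sum theorem for these forms. A parity count decides when the sum is generalized complex.

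**What is new.** The contribution of this paper is the proof. We write down an atlas on $X_{n,m}$ and give the structure by one formula. No Lie algebroids, normal forms, Moser arguments, symplectic surgeries or fibrations are used. The diffeomorphism type is known from the start, because the atlas comes from blowing up points of smooth manifolds. The general blow-up and blow-down theorems of [3] are neither used nor reproved.

Sections 3 and 4 prove existence, and Section 5 recalls the classical converse. Section 6 is needed only to make the complex locus a smooth torus.

**Credit for ingredients.** The local model $zw+i\,dz\wedge dw$, the role of parity, and the idea of allowing crossings and smoothing them afterwards come from [5]. Cavalcanti and Witte [7] showed that elliptic forms pull back under blow-ups defined by a choice of coorientations, which is closely related to the conjugate blow-up below. Atlases whose transition maps are Laurent monomials in the coordinates and their conjugates occur in the theory of topological toric manifolds of Ishida, Fukukawa and Masuda [12]; see also [14]. No result of these papers is assumed.

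## 2. Conventions

We use the standard description of generalized complex structures by pure spinors [10, 11]. Such a structure is a maximal isotropic subbundle $L\subset(TM\oplus T^*M)\otimes\mathbb C$ that satisfies $L\cap\bar L=0$ and is closed under the Courant bracket. Locally, $L$ is the Clifford annihilator of a differential form $\rho$, a *pure spinor*, which is unique up to scale.

The condition $L\cap\bar L=0$ is equivalent to $(\rho,\bar\rho)\ne0$. For even forms on a 4-manifold, this pairing is
$$(\rho,\bar\rho)=\rho_0\,\bar\rho_4-\rho_2\wedge\bar\rho_2+\rho_4\,\bar\rho_0 ,$$
where subscripts denote degrees. It is unchanged by $\rho\mapsto e^F\wedge\rho$ when $F$ is a real 2-form. The induced orientation is that of $-(\rho,\bar\rho)$. A point is of *symplectic type* if $\rho_0\neq0$ there, and is *complex* otherwise. A complex point is *nondegenerate* if it is a transverse zero of $\rho_0$.

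**Lemma 1.** *Let $\Omega$ be a closed complex 2-form on a dense open subset $W$ of a 4-manifold $M$. Suppose that $M$ is covered by open sets $U$, each carrying a smooth form $\rho$ such that $(\rho,\bar\rho)$ vanishes nowhere and $\rho=\rho_0e^\Omega$ on $U\cap W$. Then these forms define a generalized complex structure on $M$ with $H=0$.*

*Proof.* The forms $\rho$ vanish nowhere, and over $W$ they span the line of the pure spinor $e^\Omega$. By continuity, they span the same line on overlaps. Pure spinor lines form a closed subset of the projectivized spinor space, so this line is pure everywhere. Its annihilator $L$ satisfies $L\cap\bar L=0$ by hypothesis.

Involutivity means that $\langle[e_1,e_2],e_3\rangle=0$ for all sections $e_i$ of $L$. This holds on $W$ because $d\Omega=0$, and hence everywhere. ∎

## 3. The atlas

For $a,b\in\mathbb Z$, put
$$T_{a,b}(z,w)=(z^a\bar z^{\,b}\,w,\ 1/z).$$
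A *cyclic atlas* on a closed oriented 4-manifold $M$ is a cover by positively oriented charts $(z_j,w_j):U_j\to\mathbb C^2$, each onto $\mathbb C^2$ and indexed by $j\in\mathbb Z/N$ with $N\ge3$, such that:

* **(A)** The set $M^\circ=\{z_jw_j\ne0\}\subset U_j$ does not depend on $j$. Consecutive charts meet in $U_j\cap U_{j+1}=\{z_j\neq0\}=\{w_{j+1}\ne0\}$. Any other two distinct charts meet in $M^\circ$.
* **(B)** $(z_{j+1},w_{j+1})=T_{a_j,b_j}(z_j,w_j)$ for some integers $a_j,b_j$.

Since $M^\circ$ is dense, it is enough to check (B) on $M^\circ$.

**Proposition 2.** *If $n$ is odd, then $X_{n,m}$ has a cyclic atlas.*

*Proof.* The affine charts $(Z_{j+1}/Z_j,\ Z_{j+2}/Z_j)$, $j\in\mathbb Z/3$, form a cyclic atlas on $\mathbb{CP}^2$, with every transition equal to $T_{-1,0}$. So it suffices to pass from a cyclic atlas on $M$ to cyclic atlases on $M\#\overline{\mathbb{CP}}{}^2$ and $M\#2\mathbb{CP}^2$.

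Choose one chart $(z,w)$. By (A), its origin lies in no other chart. Blowing up the origin gives $M\#\overline{\mathbb{CP}}{}^2$ [8, §2.2], and replaces this chart by the two standard charts
$$(z/w,\ w),\qquad(z,\ w/z).\tag{1}$$

We can instead blow up using the coordinates $(z,\bar w)$. These are negatively oriented, so this *conjugate blow-up* gives $M\#\mathbb{CP}^2$. Its standard charts are $(z/\bar w,\bar w)$ and $(z,\bar w/z)$. Conjugating one coordinate in each, we obtain the positively oriented charts
$$(z/\bar w,\ w),\qquad(\bar z,\ \bar w/z).\tag{2}$$

Both replacements preserve (A) when the new charts are inserted in the order shown. Indeed, off the exceptional sphere, the first new chart covers $\{w\ne0\}$, which was the overlap with the preceding chart. The second covers $\{z\ne0\}$, which was the overlap with the following chart. The two new charts meet where the first coordinate of the first is nonzero, or equivalently where the second coordinate of the second is nonzero.

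Now perform another conjugate blow-up, in the second chart of (2). This gives $M\#2\mathbb{CP}^2$, with the original chart replaced by
$$(z/\bar w,\ w),\qquad(\bar z^2/w,\ \bar w/z),\qquad(z,\ w/\bar z^2).\tag{3}$$

It remains to check (B) for (1) and (3). Let $T_{a,b}$ and $T_{c,d}$ be the transitions into and out of the original chart. Substitution shows that the new successive transitions are
$$
\begin{aligned}
&T_{a+1,b},\quad T_{1,0},\quad T_{c+1,d}&&\text{for (1)},\\
&T_{a,b+1},\quad T_{0,2},\quad T_{0,1},\quad T_{c,d+2}&&\text{for (3)}.
\end{aligned}
$$
All are of the required form. ∎

After only one conjugate blow-up, (B) fails because the last chart in (2) begins with $\bar z$ instead of $z$. This is where parity enters.

## 4. The generalized complex structure

**Proposition 3.** *A manifold with a cyclic atlas has a generalized complex structure with $H=0$ that induces its orientation.*

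*Proof.* On $(\mathbb C^*)^2$, write $z=e^{x+i\theta}$ and $w=e^{y+i\varphi}$. Then
$$i\,\frac{dz\wedge dw}{zw}=d\alpha+i\omega,\qquad\text{where}\quad\alpha=y\,d\theta-x\,d\varphi,\quad\omega=dx\wedge dy-d\theta\wedge d\varphi.\tag{4}$$
The map $T_{a,b}$ acts by
$$(x,y)\mapsto\big(y+(a+b)x,\,-x\big),\qquad(\theta,\varphi)\mapsto\big(\varphi+(a-b)\theta,\,-\theta\big).$$
Therefore
$$T_{a,b}^*\,\omega=\omega,\qquad T_{a,b}^*\,\alpha=\alpha+2b\,x\,d\theta.\tag{5}$$
The key point is that $x\,d\theta=\log|z|\,d\arg z$ involves only $z$. It is therefore smooth on the whole domain $\{z\ne0\}$ of $T_{a,b}$, including the points where $w=0$.

By (5), all charts define the same form $\omega$ on $M^\circ$. Let $\alpha_j$ be the form $\alpha$ in the $j$-th chart. Every difference $\alpha_k-\alpha_j$ extends smoothly to $U_j\cap U_k$. For consecutive charts this follows from (5), and for other distinct charts the overlap is just $M^\circ$.

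Choose a partition of unity $\{\psi_k\}$ with $\operatorname{supp}\psi_k\subset U_k$. On $M^\circ$, define the closed form
$$\boxed{\ \Omega=d\Big(\sum_k\psi_k\,\alpha_k\Big)+i\omega .\ }$$
The real 1-form $\beta_j=\sum_k\psi_k(\alpha_k-\alpha_j)$ is smooth on all of $U_j$. On $M^\circ$ we have $\Omega=d\beta_j+d\alpha_j+i\omega$, so (4) gives
$$z_jw_j\,e^{\Omega}=e^{d\beta_j}\wedge\big(z_jw_j+i\,dz_j\wedge dw_j\big).\tag{6}$$
The right side is a smooth form $\rho$ on $U_j$. Since $d\beta_j$ is real,
$$-(\rho,\bar\rho)=dz_j\wedge dw_j\wedge d\bar z_j\wedge d\bar w_j ,$$
which is a positive volume form. Lemma 1 completes the proof. ∎

Propositions 2 and 3 prove the implication (1)⇒(2) of the Theorem.

**Example.** In terms of the coordinates on its dense subset $(\mathbb C^*)^2$, the manifold $3\mathbb{CP}^2$ has the cyclic atlas
$$\Big(\frac z{\bar w},\,w\Big),\quad\Big(\frac{\bar z^2}w,\,\frac{\bar w}z\Big),\quad\Big(z,\,\frac w{\bar z^2}\Big),\quad\Big(\frac wz,\,\frac1z\Big),\quad\Big(\frac1w,\,\frac zw\Big).$$
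Its generalized complex structure is given by (6) in each of these five charts.

## 5. The converse

The remaining two implications are classical.

**(2)⇒(3).** A generalized complex structure reduces the structure group of $TM\oplus T^*M$ to $U(2,2)$, and hence to $U(2)\times U(2)$ [10]. Each of the two resulting definite complex subbundles projects isomorphically onto $TM$, and so gives an almost complex structure. For even type, both induce the orientation of the generalized complex structure. For odd type, they induce opposite orientations, so one of them induces the required one.

**(3)⇒(1).** The first Chern class of a closed almost complex 4-manifold reduces to $w_2$ modulo 2. Its square is twice the Euler characteristic plus three times the signature [8, §1.4]. On $X_{n,m}$, the first fact says that $c_1$ has odd coordinates in the standard diagonal basis, so $c_1^2\equiv n-m\pmod 8$. The second says that $c_1^2=4+5n-m$. Hence $4+4n\equiv0\pmod8$, and $n$ is odd.

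## 6. Making the complex locus a smooth torus

The complex locus of (6) is a cycle of $N$ spheres $\{w_j=0\}\cup\{z_{j+1}=0\}$. Its only degenerate points are the $N$ crossings, at the origins of the charts. That such crossings can be smoothed was shown in [5]. We give a direct proof by an explicit formula.

**Lemma 4.** *Let $D=\{|z|^2+|w|^2\le 2r\}$, where $r>0$. There is a smooth form $\rho'$ on $\mathbb C^2$, equal to $zw+i\,dz\wedge dw$ outside $D$, with the following properties. Here $f$ denotes its degree zero part.*

* *(i) $\rho'=fe^{\Omega'}$ on $\{f\neq0\}$, for a closed 2-form $\Omega'$.*
* *(ii) $(\rho',\overline{\rho'})$ vanishes nowhere, and $f$ vanishes transversely.*
* *(iii) $\{f=0\}\cap D$ is an annulus with the same boundary as $\{zw=0\}\cap D$.*

*Proof.* Choose a smooth nonincreasing function $h$ that equals $1$ on $(-\infty,r]$ and $0$ on $[2r,\infty)$. For small $\varepsilon>0$, put
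$$u=zw,\qquad\chi=h(|z|^2+|w|^2),\qquad f=u-\varepsilon\chi .$$
Choose a smooth real function $t$ on $\mathbb C^2\setminus\{0\}$ that equals $1$ where $|z|\ge2|w|$ and $0$ where $|w|\ge2|z|$. The form
$$\lambda=t\,\frac{dz}z-(1-t)\,\frac{dw}w$$
is smooth on $\mathbb C^2\setminus\{0\}$. It satisfies $\lambda\wedge du=dz\wedge dw$, and $d\lambda=dt\wedge du/u$ where $u\ne0$.

The forms $\lambda\wedge d\chi$ and $dt\wedge d\chi$ extend by zero over the origin. The support of $dt\wedge d\chi$ is compact and misses $\{u=0\}$. For small $\varepsilon$, we can therefore define smooth forms on $\mathbb C^2$ by
$$\sigma=dz\wedge dw-\varepsilon\,\lambda\wedge d\chi,\qquad\gamma=\Big(\int_0^\varepsilon\frac{ds}{u-s\chi}\Big)\,dt\wedge d\chi ,$$
where $\gamma$ is zero off the support of $dt\wedge d\chi$. Set
$$\rho'=(f+i\sigma)\wedge e^{i\gamma},\qquad\Omega'=i\,(\sigma/f+\gamma).$$

(i) Away from the origin we have $\sigma=\lambda\wedge df$. Hence $\sigma\wedge\sigma=0$, and $\rho'=fe^{\Omega'}$ where $f\neq0$. Where $uf\ne0$, we compute
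$$d(\sigma/f)=d\lambda\wedge\frac{df}f=\frac{\varepsilon}{uf}\,du\wedge dt\wedge d\chi$$
and
$$d\gamma=-\Big(\int_0^\varepsilon\frac{ds}{(u-s\chi)^2}\Big)\,du\wedge dt\wedge d\chi=-\frac{\varepsilon}{uf}\,du\wedge dt\wedge d\chi .$$
By continuity, $d\Omega'=0$ on all of $\{f\ne0\}$.

(ii) The difference $\rho'-(zw+i\,dz\wedge dw)$ is supported in $D$ and is uniformly $O(\varepsilon)$. So $(\rho',\overline{\rho'})$ vanishes nowhere when $\varepsilon$ is small.

The differential $du$ has real rank 2 away from the origin, and $d\chi$ is supported in a compact set that misses the origin. So, for small $\varepsilon$, the differential $df=du-\varepsilon\,d\chi$ also has rank 2 away from the origin. At the origin, $f=-\varepsilon\ne0$.

(iii) Put $\mu=|z|^2-|w|^2$. The Hopf map $(\mu,u):\mathbb C^2\to\mathbb R\times\mathbb C$ is the quotient map for the circle action $(z,w)\mapsto(e^{is}z,e^{-is}w)$, which is free away from the origin. The equation $f=0$ reads
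$$u=\varepsilon\,h\big(\sqrt{\mu^2+4|u|^2}\big).$$
It forces $u\in[0,\varepsilon]$, and on that interval the right side is nonincreasing in $u$. So for each $\mu$ there is exactly one solution $u$. This solution is bounded and has closed graph, so it depends continuously on $\mu$.

Outside $D$, the zeros of $f$ are exactly the points with $u=0$ and $|\mu|>2r$. Thus $\{f=0\}\cap D$ is a circle bundle over the interval $-2r\le\mu\le2r$, which is an annulus. It has the stated boundary because $f=u$ on $\partial D$. ∎

To finish the proof of the Theorem, choose $r$ so small that the $N$ copies of $D$, one in each chart, are disjoint. Near the $j$-th ball, replace $\Omega$ by $d\beta_j+\Omega'$ and replace the spinor (6) by $e^{d\beta_j}\wedge\rho'$. Nothing changes outside the balls. By Lemmas 1 and 4, the result is a generalized complex structure with $H=0$ and the same orientation, all of whose complex points are nondegenerate.

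Its complex locus is a cyclic union of $2N$ annuli: the $N$ spheres with two discs removed from each, and the $N$ annuli from Lemma 4. This surface is orientable, because it is the transverse zero set of a section of a complex line bundle (the dual of the spinor line) on an oriented manifold. It is therefore a single torus. ∎
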